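\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\bf The alternating central extensions of $U^+_q$ and the $q$-Onsager algebra\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

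\begin{abstract}
Let $U^+_q$ denote the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$, presented by the $q$-Serre relations. For $q$ not a root of unity, Terwilliger showed that its alternating central extension $\mathcal U^+_q$ is isomorphic to $U^+_q\otimes\F[z_1,z_2,\ldots]$, and later proved the analogous theorem for the $q$-Onsager algebra. We treat the remaining values of $q$, over an arbitrary field. We show that such an isomorphism never exists at a root of unity. Suppose that $q^2$ has finite order $\ell\geq2$. If $U^+_q$ is replaced by its image in $\mathcal U^+_q$, then the isomorphism exists precisely when $\ell$ is odd. We give a minimal presentation of this image, which is infinite for $\ell\geq3$. For every $\ell$ we show that the center of $\mathcal U^+_q$ is a polynomial algebra on explicit generators. For $\ell\geq5$ we obtain a PBW basis for $U^+_q$ itself; it has one extra generator for each positive multiple of $\ell$. We prove the same results for the $q$-Onsager algebra.
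\end{abstract}

\section{Introduction}

The positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$ and the $q$-Onsager algebra $O_q$ are each defined by two generators $A,B$ and two relations. Each has a companion algebra, called its alternating central extension, with generators
\begin{align}\label{eq:gens}
\{\W_{-k}\}_{k\in\N},\qquad \{\W_{k+1}\}_{k\in\N},\qquad
\{\G_{k+1}\}_{k\in\N},\qquad \{\tG_{k+1}\}_{k\in\N}.
\end{align}
The companion $\A_q$ of $O_q$ comes from the work of Baseilhac, Koizumi and Shigechi on boundary integrable models \cite{BK05,BS}. The companion $\mathcal U^+_q$ of $U^+_q$ is due to Terwilliger \cite{altCE}. In \cite[Theorem~5.17]{altCE} and \cite{altO} he obtained algebra isomorphisms
\begin{align}\label{eq:known}
\mathcal U^+_q\cong U^+_q\otimes\F[z_1,z_2,\ldots],\qquad\qquad
\A_q\cong O_q\otimes\F[z_1,z_2,\ldots],
\end{align}
along with the centers and some PBW bases. Recently Zhu \cite{zhu1,zhu2} settled several further conjectures about PBW bases for $\A_q$ and $O_q$, and Baseilhac and Gainutdinov \cite{BG} gave an FRT presentation of $O_q$. These works assume that $q$ is not a root of unity. Our aim is to remove this assumption from the theory surrounding \eqref{eq:known}.
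\medskip

\noindent The proof in \cite{altCE} divides by the scalars $q^n+q^{-n}$. One might therefore expect \eqref{eq:known} to hold whenever these scalars are nonzero. This turns out to be false. There is a second obstruction, which is present at roots of unity of odd order as well: the $q$-Serre relations no longer force the imaginary root vectors to commute.
\medskip

\noindent Here are our main results. Let $\F$ be any field, let $0\neq q\in\F$ with $q^2\neq1$, and let $\ell\in\{2,3,\ldots,\infty\}$ be the order of $q^2$. Let $(O,\A)$ be either $(U^+_q,\mathcal U^+_q)$ or $(O_q,\A_q)$. Let $\langle\W_0,\W_1\rangle$ be the subalgebra of $\A$ generated by $\W_0,\W_1$; it is a homomorphic image of $O$.
\begin{enumerate}
\item[(i)] The algebra $\A$ is isomorphic to $\langle\W_0,\W_1\rangle\otimes\F[z_1,z_2,\ldots]$ if and only if $\ell$ is odd or infinite. It is isomorphic to $O\otimes\F[z_1,z_2,\ldots]$ if and only if $\ell$ is infinite (Theorem~\ref{thm:main}). For even $\ell\geq4$ there is still a factorization as vector spaces (Corollary~\ref{cor:vs}).
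\item[(ii)] Let $3\leq\ell<\infty$, and let $\psi_1,\psi_2,\ldots$ be the imaginary root vectors. The kernel of $O\to\A$ is generated by the commutators
\[
[\psi_1,\psi_{\ell-1}],\qquad[\psi_1,\psi_{2\ell-1}],\qquad[\psi_1,\psi_{3\ell-1}],\qquad\ldots
\]
together with two more families if $\ell=4$. None of these relations follows from relations of lower degree, so $\langle\W_0,\W_1\rangle$ is not finitely presented (Theorem~\ref{thm:kernel}).
\item[(iii)] For all finite $\ell$ the center of $\A$ is a polynomial algebra on four explicit families of generators (Theorem~\ref{thm:center}).
\item[(iv)] For all $\ell$ the generators \eqref{eq:gens}, in any linear order, give a PBW basis for $\A$ (Theorem~\ref{thm:pbw}).
\item[(v)] For $5\leq\ell<\infty$ the root vectors and the commutators in (ii) give a PBW basis for $O$ (Theorem~\ref{thm:pbwO}).
\end{enumerate}
The degenerate case $q^2=1$ is dealt with in Note~\ref{note:one}.
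\medskip

\noindent We comment on related work and on the origin of our methods. For $q$ not a root of unity, the material of Section~4 is known; see \cite{damiani,BK} for the root vectors, and \cite{basFM,compact,UU,OO} for their connection with the alternating generators. The closest precedent for (iii) is the description by Beck and Kac \cite{BeckKac} of the center of a quantum affine algebra at an odd root of unity. We bound the center by degenerating to a skew polynomial ring, following De Concini and Kac \cite{DK}. Our central elements $N_n$ are modelled on the averages of Tarasov \cite{tarasov}. Central Chebyshev polynomials occur for the universal Askey--Wilson algebra in \cite{huang}; see \cite{SZ} for quantum symmetric pairs at roots of unity. The relations in (ii) are analogous to the additional central extensions that loop Lie algebras acquire in positive characteristic; compare \cite{EF}. To carry (ii) from $U^+_q$ to $O_q$ we use skew derivations, in the spirit of \cite{KY}; see also \cite{pospart}.
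\medskip

\noindent Section~2 contains the definitions and the known results that we use. Sections~3 and~4 give two bases for $\A$. Section~5 is about the center, and Section~6 is about the kernel of $O\to\A$. Section~7 contains the factorization theorem, and Section~8 contains the PBW basis for $O$. Some open problems are listed in Section~9. Section~10 is an appendix in which we carry out a diamond lemma calculation.

\section{The algebras $O^\ep$ and $\A^\ep$}

We first fix our conventions. Write $\N=\{0,1,2,\ldots\}$ and $[X,Y]=XY-YX$. Algebras are associative and unital, and are over the field $\F$ unless we say otherwise. A linearly ordered subset of an algebra gives a {\it PBW basis} if the weakly increasing products of its elements form a linear basis. Fix $0\neq q\in\F$ with $q^2\neq1$, and put
\[
p=q^2,\qquad\qquad \ell=\text{the multiplicative order of }p .
\]
By convention $\infty$ divides no positive integer. If $\ell$ is finite then $\ell\neq0$ in $\F$. To handle our two cases together we use a parameter $\ep\in\{0,1\}$.

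\begin{definition}\label{def:O}
Let $\T$ be the free algebra on $A,B$. Let $O^\ep$ be the quotient of $\T$ by the relation
\begin{align}\label{eq:DG}
A^3B-(p+1+p^{-1})(A^2BA-ABA^2)-BA^3+\ep(p-p^{-1})^2[A,B]=0
\end{align}
and the relation obtained from it by exchanging $A,B$. Thus $O^0=U^+_q$ and $O^1=O_q$.
\end{definition}

\begin{definition}\label{def:A}
The algebra $\A^\ep$ has the generators \eqref{eq:gens}, called {\it alternating}. Put $\G_0=\tG_0=1$ and
\begin{gather*}
\W^-(t)=\sum_{n\in\N}\W_{-n}t^n,\qquad \W^+(t)=\sum_{n\in\N}\W_{n+1}t^n,\qquad
\G(t)=\sum_{n\in\N}\G_nt^n,\\
\tG(t)=\sum_{n\in\N}\tG_nt^n,\qquad\qquad
V^{\pm}(t)=\W^{\pm}(t)+\ep(1+p)\,t\,\W^{\mp}(t).
\end{gather*}
The defining relations are
\begin{align}
&[\W_0,\W^+(t)]=[\W^-(t),\W_1]=(1-p^{-1})t^{-1}\bigl(\tG(t)-\G(t)\bigr),\label{eq:r1}\\
&p\W_0\G(t)-\G(t)\W_0=p\tG(t)\W_0-\W_0\tG(t)=(p-1)V^-(t),\label{eq:r2}\\
&p\G(t)\W_1-\W_1\G(t)=p\W_1\tG(t)-\tG(t)\W_1=(p-1)V^+(t),\label{eq:r3}\\
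&[\alpha(s),\alpha(t)]=0,\qquad\quad[\alpha(s),\beta(t)]=[\alpha(t),\beta(s)],\label{eq:r4}
\end{align}
where $\alpha(t),\beta(t)$ range over $t\W^-(t)$, $t\W^+(t)$, $\G(t)$, $\tG(t)$.
\end{definition}

\begin{note}\label{note:scale}
The algebra $\A^0$ is the algebra $\mathcal U^+_q$ of \cite[Definition~3.1]{altCE}. For $\ell\neq2$ the algebra $\A^1$ is the algebra $\A_q$ of \cite{BS,altO}. The generators used in \cite{altO} are
\[
\kappa^{-k}\W_{-k},\qquad\kappa^{-k}\W_{k+1},\qquad
\kappa'\kappa^{-k}\G_k,\qquad\kappa'\kappa^{-k}\tG_k,
\]
where $\kappa=-1-p$ and $\kappa'=-(q-q^{-1})(q+q^{-1})^2$. For $\ell=2$ we have $\A^1=\A^0$ and $O^1=O^0$.
\end{note}

\noindent By \eqref{eq:r1}--\eqref{eq:r3}, the algebra $\A^\ep$ is generated by $\W_0$, $\W_1$ and the $\tG_n$. It has an automorphism $\sigma$ that swaps $\W^-(t)\leftrightarrow\W^+(t)$ and $\G(t)\leftrightarrow\tG(t)$. It also has an antiautomorphism $\dagger$ that swaps $\W^-(t)\leftrightarrow\W^+(t)$ and fixes $\G(t),\tG(t)$. We write $\dagger$ as well for the antiautomorphism of $\T$ that swaps $A,B$.

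Give $\W_{-k},\W_{k+1}$ degree $2k+1$, give $\G_k,\tG_k$ degree $2k$, and give $A,B$ degree $1$. Then $\T,O^0,\A^0$ are graded and $O^1,\A^1$ are filtered. The {\it top part} of an element is its leading term in the associated graded algebra. The terms involving $\ep$ in the defining relations have lower degree. So ${\rm gr}\,O^1$ is a quotient of $O^0$, and ${\rm gr}\,\A^1$ is a quotient of $\A^0$.

\begin{definition}\label{def:Z}
Put $\tau(t)=t/(1+\ep pt^2)$, and abbreviate $s=\tau(t)$, $s'=\tau(pt)$. Define $Z(t)=\sum_{n\in\N}Z_nt^n$ by
\begin{align*}
Z(t)={}&\G(s)\tG(s')-ss't^{-1}\W^-(s)\W^+(s')\\
&-\ep ss'\Bigl(p^2t\,\W^+(s)\W^-(s')+p^2\W^-(s)\W^-(s')+\W^+(s)\W^+(s')\Bigr).
\end{align*}
\end{definition}

\noindent For $\ep=0$ this is the series $Z^\vee(qt)$ of \cite{altCE}. For $\ep=1$ it is a rescaled form of the central generating function of \cite[Section~8]{altO}.

Let $v$ be an indeterminate and put $\K=\mathbb Q(v)$. The phrase ``over $\K$'' means that we take $\F=\K$ and $q=v$. We need the earlier theory only in this case.

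\begin{proposition}\label{prop:known}
The following hold over $\K$.
\begin{enumerate}
\item[\rm(i)] {\rm(\cite[Theorem~10.2]{altCE}, \cite[Theorem~6.1]{altO}.)} In a suitable linear order, the alternating generators give a PBW basis for $\A^\ep$.
\item[\rm(ii)] {\rm(\cite[Proposition~6.4]{altCE}, \cite[Sections~9,~10]{altO}.)} There is an injective algebra homomorphism $O^\ep\to\A^\ep$ with $A\mapsto\W_0$ and $B\mapsto\W_1$.
\item[\rm(iii)] {\rm(\cite[Lemma~5.2]{altCE}, \cite[Section~8]{altO}.)} Each $Z_n$ is central in $\A^\ep$.
\item[\rm(iv)] {\rm(\cite[Proposition~7.4]{lusztigaut}.)} There is an automorphism $T_0$ of $\A^1$ that fixes $\W_0$, sends $\G_n\mapsto\tG_n$ for all $n$, and sends
\[
\W_1\mapsto\W_1+\frac{p\W_0^2\W_1-(p+1)\W_0\W_1\W_0+\W_1\W_0^2}{(p-1)(p-p^{-1})}.
\]
\end{enumerate}
\end{proposition}

\noindent To pass from $\K$ to $\F$ we use the ring
\[
\Lambda=\mathbb Z[v^{\pm1},(v^2-1)^{-1}]\quad\text{if }\ell=2,\qquad\quad
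\Lambda=\mathbb Z[v^{\pm1},(v^4-1)^{-1}]\quad\text{if }\ell\neq2,
\]
and the homomorphism $\Lambda\to\F$ with $v\mapsto q$. Our definitions make sense over $\Lambda$, and we indicate the ground ring by a subscript when necessary. Since $\A^\ep$ is defined by a presentation, $\A^\ep=\A^\ep_\Lambda\otimes_\Lambda\F$. The calculations of Sections~3 and~4 are valid over $\Lambda$ as well as over $\F$.

\section{A PBW basis for $\A^\ep$}

In this section we show that the alternating generators commute up to a power of $p$, modulo terms that are negligible in a suitable sense. For two series $\alpha,\beta$ write
\[
\alpha\wedge\beta=\alpha(s)\beta(t)-\alpha(t)\beta(s).
\]
The second relation in \eqref{eq:r4} says that $\alpha\wedge\beta=-\beta\wedge\alpha$. The next three identities appear in \cite[Section~13]{altCE}. We derive them here, to confirm that they need only $p\neq1$.

\begin{lemma}\label{lem:rules}
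In $\A^0$,
\begin{align}
(s-t)[\G(s),\W^-(t)]&=(1-p)\,s\;\W^-\wedge\G,\label{eq:s1}\\
(s-t)[\W^+(s),\W^-(t)]&=(1-p^{-1})\;\G\wedge\tG,\label{eq:s2}\\
(s-t)[\tG(s),\G(t)]&=(p-1)\,st\;\W^-\wedge\W^+.\label{eq:s3}
\end{align}
\end{lemma}
\begin{proof}
Multiply $\G\wedge\G=0$ on the right by $\W_0$, and move $\W_0$ to the left using \eqref{eq:r2}. This gives the first equation below, and the second is part of \eqref{eq:r4}:
\begin{align}\label{eq:two}
p\,\W^-\wedge\G+\G\wedge\W^-=0,\qquad\quad s[\W^-(s),\G(t)]=t[\W^-(t),\G(s)].
\end{align}
Eliminating $\G(t)\W^-(s)$ between them gives \eqref{eq:s1}. Next apply $u\mapsto\W_1u-pu\W_1$ to both equations in \eqref{eq:two}, and move $\W_1$ to the right using \eqref{eq:r1}, \eqref{eq:r3}. After division by $p-1$ the results are
\begin{gather*}
t^{-1}[\tG(t),\G(s)]-s^{-1}[\tG(s),\G(t)]=p\,\W^-\wedge\W^++\W^+\wedge\W^-,\\
s[\W^-(s),\W^+(t)]-t[\W^-(t),\W^+(s)]+p^{-1}\tG\wedge\G+\G\wedge\tG=0.
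\end{gather*}
By \eqref{eq:r4} these simplify to \eqref{eq:s3} and \eqref{eq:s2}.
\end{proof}

\begin{definition}
The {\it spread} of a word in the alternating generators is the sum of the squares of the degrees of its letters. For scalar multiples $u,u'$ of two words with the same degree and spread, write $u\approx u'$ if in $\A^0$ the difference $u-u'$ is a linear combination of words of that degree and larger spread. The generators $\W_{-k},\G_{k+1}$ have {\it sign} $1$, and the generators $\W_{k+1},\tG_{k+1}$ have sign $-1$.
\end{definition}

\begin{lemma}\label{lem:approx}
Let $a,b$ be alternating generators with $\deg a\geq\deg b$. If $\deg a$ is even and $\deg b$ is odd, then $ab\approx p^{\,{\rm sgn}(a){\rm sgn}(b)}ba$. Otherwise $ab\approx ba$.
\end{lemma}
\begin{proof}
Generators from the same family commute. If $\alpha(t)=\sum\alpha_nt^n$ and $\beta(t)=\sum\beta_nt^n$, then the coefficient of $s^it^j$ in $(\alpha\wedge\beta)/(s-t)$ is
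\[
\sum_{k=0}^{\min(i,j)}\bigl(\alpha_{i+j+1-k}\beta_k-\alpha_k\beta_{i+j+1-k}\bigr).
\]
So Lemma~\ref{lem:rules} expresses each of $[\G_{i+1},\W_{-j}]$, $[\W_{i+1},\W_{-j}]$, $[\tG_{i+1},\G_{j+1}]$ as a multiple of such a sum. With one exception, in each term the factor $\alpha_k$ or $\beta_k$ has smaller degree than both entries of the commutator, so the term has larger spread. The exception is the term $(p-1)\W_{-j}\G_{i+1}$, which occurs in $[\G_{i+1},\W_{-j}]$ when $j\leq i$. This proves the lemma for three pairs of families. The other three pairs follow by applying $\sigma$ and $\dagger$.
\end{proof}

\begin{theorem}\label{thm:pbw}
The alternating generators, in any linear order, give a PBW basis for $\A^\ep$ and for $\A^\ep_\Lambda$. Moreover ${\rm gr}\,\A^1=\A^0$, and each $Z_n$ is central in $\A^\ep$.
\end{theorem}
\begin{proof}
There are finitely many words of each degree. By Lemma~\ref{lem:approx} and downward induction on the spread, the ordered monomials span $\A^0_\Lambda$. Since ${\rm gr}\,\A^1_\Lambda$ is a quotient of $\A^0_\Lambda$, for both values of $\ep$ the ordered monomials of degree at most $d$ span the elements of degree at most $d$. The number of these monomials does not depend on the order. By Proposition~\ref{prop:known}(i) they are independent over $\K$ for one order, and hence for every order. So they form a basis for $\A^\ep_\Lambda$, and $\A^\ep_\Lambda\subseteq\A^\ep_\K$. Now use Proposition~\ref{prop:known}(iii) and tensor with $\F$.
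\end{proof}

\section{The root vectors}

In this section we obtain a second basis for $\A^\ep$, adapted to the subalgebra $\langle\W_0,\W_1\rangle$.

\begin{definition}\label{def:root}
Let $\Delta$ be the derivation $u\mapsto[\tG_1,u]/(p-1)$ of $\A^\ep$. Put $x_0=\W_0$, $y_0=\W_1$, $x_{-1}=-y_0$, $y_{-1}=-x_0$, $\psi_0=1$. For $k\geq0$ and $n\geq1$ put
\begin{gather*}
x_{k+1}=\Delta x_k+\ep x_{k-1},\qquad\qquad y_{k+1}=-\Delta y_k+\ep y_{k-1},\\
\psi_n=\frac{y_{n-1}x_0-px_0y_{n-1}}{p-1}+\ep\sum_{i=0}^{n-2}y_iy_{n-2-i}.
\end{gather*}
The {\it root vectors} are the following elements, with the order shown:
\[
\cdots<x_2<x_1<x_0<\psi_1<\psi_2<\cdots<y_0<y_1<y_2<\cdots.
\]
A {\it normal monomial} is a weakly increasing product of root vectors.
\end{definition}

\noindent The elements $x_k,y_k$ have degree $2k+1$, and $\psi_n,Z_n$ have degree $2n$. For $\ep=1$ their top parts are the elements with the same names for $\ep=0$.

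By \eqref{eq:r1} we have $Z_1=\G_1+p\tG_1-p\W_0\W_1=(1+p)\tG_1+p\psi_1$. Since $Z_1$ is central,
\begin{align}\label{eq:Delta}
\Delta u=\frac{[\psi_1,u]}{p^{-1}-p}\qquad\qquad(\ell\neq2).
\end{align}
So for $\ell\neq2$ we can define root vectors in $\T$ as well, using $x_0=A$, $y_0=B$ and \eqref{eq:Delta}. They are mapped to the root vectors of $\A^\ep$ by $A\mapsto\W_0$, $B\mapsto\W_1$.

\begin{note}\label{note:BK}
For $\ep=0$ the root vectors are those of Damiani \cite{damiani}, up to scalars. For $\ep=1$ they are those of Baseilhac and Kolb \cite{BK}, up to scalars. By \cite[Proposition~5.12]{BK}, the $\psi_n$ mutually commute in $O^1$ over $\K$. By Theorem~\ref{thm:pbw} they therefore commute in $\A^1$ over $\F$.
\end{note}

\noindent Let $\Gamma_t$ denote the conjugation $u\mapsto\tG(t)u\tG(t)^{-1}$. It commutes with $\Delta$. Define a column vector and two matrices over $\F[\Delta]$:
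\[
{\bf w}=\begin{pmatrix}\W_0\\ \W_1\end{pmatrix},\qquad
M=\begin{pmatrix}\Delta&-\ep\\-\ep&0\end{pmatrix},\qquad
M'=\begin{pmatrix}0&-\ep\\-\ep&-\Delta\end{pmatrix}.
\]
Observe that $MM'=M'M=\ep$.

\begin{lemma}\label{lem:conj}
In $\A^\ep$,
\[
\Gamma_{\tau(t)}{\bf w}=\frac{(1-tM)(1-ptM')}{(1-ptM)(1-tM')}\,{\bf w}.
\]
In particular, for $\ep=0$,
\begin{align}\label{eq:conj0}
\Gamma_tx_i=\frac{1-t\Delta}{1-pt\Delta}\,x_i,\qquad\qquad
\Gamma_ty_i=\frac{1+pt\Delta}{1+t\Delta}\,y_i\qquad\quad(i\in\N).
\end{align}
\end{lemma}
\begin{proof}
The coefficient of $s$ in \eqref{eq:r4} gives
\[
[\tG(t),\W_0]=(p-1)t\Delta\W^-(t),\qquad\quad[\tG(t),\W_1]=(p-1)t\Delta\W^+(t).
\]
Apply $t\Delta$ to the equations for $\tG(t)$ in \eqref{eq:r2}, \eqref{eq:r3} and substitute these formulas. The result is
\[
\tG(t)\cdot\bigl(1-t(pM+M')\bigr){\bf w}=\bigl(1-t(M+pM')\bigr){\bf w}\cdot\tG(t).
\]
Replace $t$ by $\tau(t)$ and multiply by $1+\ep pt^2$. The two matrices become $(1-ptM)(1-tM')$ and $(1-tM)(1-ptM')$.
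\end{proof}

\noindent Let $x(t),y(t),\psi(t)$ be the generating functions of $\{x_n\}_{n\in\N}$, $\{y_n\}_{n\in\N}$, $\{\psi_n\}_{n\in\N}$.

\begin{lemma}\label{lem:gauss}
In $\A^0$,
\begin{gather}
\W^-(t)=x(pt)\tG(t)=\tG(t)x(t),\qquad\quad\W^+(t)=y(t)\tG(t)=\tG(t)y(pt),\label{eq:Wxy}\\
Z(t)=\tG(t)\psi(pt)\tG(pt).\label{eq:Zpsi}
\end{gather}
\end{lemma}
\begin{proof}
Line \eqref{eq:Wxy} follows from \eqref{eq:r2}, \eqref{eq:r3}, \eqref{eq:conj0}. By \eqref{eq:r2} we have $\W_0\tG(t)=\tG(t)\bigl(px_0-(p-1)x(t)\bigr)$. Using this to evaluate $[\W_0,\tG(t)y(pt)]$ in \eqref{eq:r1}, we get
\[
\G(t)=\tG(t)\bigl(\psi(pt)+pt\,x(t)y(pt)\bigr).
\]
Insert this in $Z(t)=\G(t)\tG(pt)-pt\,\W^-(t)\W^+(pt)$ to get \eqref{eq:Zpsi}.
\end{proof}

\begin{definition}\label{def:relators}
Assume $\ep=0$. Put $g(t)=\sum_kg_kt^k=(1-pt)/(1-p^{-1}t)$. For $i,j\geq0$ and $m\geq1$ put
\begin{gather*}
P_{i,j}=y_jx_i-px_iy_j-(p-1)\psi_{i+j+1},\\
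Q_{m,i}=\psi_mx_i-\sum_{k=0}^mg_kx_{i+k}\psi_{m-k},\qquad\quad
Q'_{m,j}=y_j\psi_m-\sum_{k=0}^mg_k\psi_{m-k}y_{j+k}.
\end{gather*}
For a symmetric polynomial $f(\lambda,\mu)$, let $X(f)$ and $Y(f)$ be the images of $(\mu-p\lambda)f$ under the linear maps $\lambda^i\mu^j\mapsto x_ix_j$ and $\lambda^i\mu^j\mapsto y_jy_i$. The {\it relators} are the expressions
\[
[\psi_m,\psi_n],\qquad P_{i,j},\qquad Q_{m,i},\qquad Q'_{m,j},\qquad X(f),\qquad Y(f).
\]
\end{definition}

\noindent The polynomials $f_{i,j}=(\lambda^j\mu^i-\lambda^i\mu^j)/(\lambda-\mu)$, for $0\leq i<j$, form a basis for the symmetric polynomials. We have
\begin{align}\label{eq:Xij}
X(f_{i,j})=x_ix_j-px_jx_i-(p-1)\sum_{i<a<j}x_ax_{i+j-a}.
\end{align}
Since $\Delta$ is a derivation, the following hold in $\A^0$, and also in $\T$ when $\ell\neq2$:
\begin{align}
\Delta X(f)&=X\bigl((\lambda+\mu)f\bigr),\label{eq:DX}\\
\Delta P_{i,j}&=P_{i+1,j}-P_{i,j+1}-(p-1)\Delta\psi_{i+j+1},\label{eq:DP}\\
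\Delta Q_{m,i}&=Q_{m,i+1}+(\Delta\psi_m)x_i-\sum_{k=0}^mg_kx_{i+k}\Delta\psi_{m-k}.\label{eq:DQ}
\end{align}

\begin{lemma}\label{lem:relators}
All the relators vanish in $\A^0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Zpsi}, the $\psi_n$ commute with each other and with every $\tG_m$. In particular $\Delta\psi_n=0$. We have $P_{0,j}=0$ by definition, so $P_{i,j}=0$ by \eqref{eq:DP} and induction on $i$. By \eqref{eq:Zpsi}, conjugation by $\psi(pt)$ is $\Gamma_t^{-1}\Gamma_{pt}^{-1}$. By \eqref{eq:conj0} it sends $x_i$ to $g(pt\Delta)x_i$, so $Q_{m,i}=0$.

By \eqref{eq:r2} and \eqref{eq:Wxy}, the relation $[\W_0,\W^-(t)]=0$ becomes $px_0x(t)-x(t)x_0=(p-1)x(t)^2$. This says that $X(f_{0,j})=0$ for all $j\geq1$. Modulo $\lambda+\mu$ we have $f_{0,2k+1}\equiv(-\lambda\mu)^k$, so the products $(\lambda+\mu)^af_{0,j}$ span the symmetric polynomials. By \eqref{eq:DX} we get $X(f)=0$ for all $f$. Finally, $\dagger$ swaps $x_k\leftrightarrow y_k$, and it fixes $\psi_n$ because $P_{n-1,0}=0$. Applying $\dagger$ gives $Q'_{m,j}=0$ and $Y(f)=0$.
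\end{proof}

\noindent Order the words in the root vectors by degree, then by length, and then lexicographically. For root vectors $a>b$, one of the relators expresses $ab$ as a linear combination of smaller words; for two $x$'s or two $y$'s we use $f=f_{i,j}$ as in \eqref{eq:Xij}. We call these expressions the {\it straightening rules}. They reduce every word to a linear combination of normal monomials.

\begin{proposition}\label{prop:basis}
The products $uu'$, where $u$ is a normal monomial and $u'$ is a monomial in the commuting elements $\tG_1,\tG_2,\ldots$, form a basis for $\A^\ep$ and for $\A^\ep_\Lambda$.
\end{proposition}
\begin{proof}
Let $\ep=0$. The normal monomials span a subalgebra. By \eqref{eq:conj0}, the span of the products $uu'$ is closed under left multiplication by $\W_0,\W_1$ and the $\tG_n$, so it is the whole algebra. The list $x_k,y_k,\psi_n,\tG_n$ has two members of each positive degree, as does the list \eqref{eq:gens}. By Theorem~\ref{thm:pbw} and counting, the products form a basis. For $\ep=1$, take top parts.
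\end{proof}

\begin{definition}
Let $I^\ep$ be the kernel of the homomorphism $\T\to\A^\ep$ with $A\mapsto\W_0$ and $B\mapsto\W_1$. Let $I^\ep(m)$ be the ideal generated by the elements of $I^\ep$ that have degree less than $m$.
\end{definition}

\begin{proposition}\label{prop:flat}
Assume $\ell\neq2$. The normal monomials form a basis for $\langle\W_0,\W_1\rangle$. Moreover $I^\ep_\Lambda=I^\ep_\K\cap\T_\Lambda$ is a direct summand of $\T_\Lambda$, and $I^\ep=I^\ep_\Lambda\otimes_\Lambda\F$.
\end{proposition}
\begin{proof}
The root vectors lie in $\langle\W_0,\W_1\rangle$ by \eqref{eq:Delta}. Over $\K$, the normal monomials span $O^0$ by Lemma~\ref{lem:relators} and Proposition~\ref{prop:known}(ii). They also span $O^1$, since ${\rm gr}\,O^1$ is a quotient of $O^0$. Now expand a word in $\W_0,\W_1$ in the basis for $\A^\ep_\Lambda$ from Proposition~\ref{prop:basis}. Only normal monomials occur, because this is so over $\K$. Hence $\T_\Lambda$ is the direct sum of $I^\ep_\Lambda$ and the span of the normal monomials. Tensor with $\F$, and recall that the normal monomials are independent in $\A^\ep$.
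\end{proof}

\begin{corollary}\label{cor:vs}
For $\ell\neq2$, multiplication gives a vector space isomorphism
\[
\langle\W_0,\W_1\rangle\otimes\F[\tG_1,\tG_2,\ldots]\to\A^\ep .
\]
\end{corollary}
\begin{proof}
Combine Propositions~\ref{prop:basis} and~\ref{prop:flat}.
\end{proof}

\noindent The commutation rule between the two factors is given in Lemma~\ref{lem:conj}.

\section{The center of $\A^\ep$}

Throughout this section $\ell$ is finite.

\begin{definition}
Define $N_n\in\A^\ep$ by
\[
\prod_{j=0}^{\ell-1}\tG\bigl(\tau(p^jt)\bigr)=\sum_{n\in\N}N_nt^{n\ell}.
\]
This makes sense because the product is unchanged by $t\mapsto pt$. Define the polynomial $C$ by $C(\theta+\ep\theta^{-1})=\theta^\ell+\ep\theta^{-\ell}$. It is the $\ell$th power if $\ep=0$, and a monic Chebyshev polynomial if $\ep=1$.
\end{definition}

\begin{lemma}\label{lem:N}
Each $N_n$ is central in $\A^\ep$.
\end{lemma}
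\begin{proof}
Replace $t$ by $p^jt$ in the matrix of Lemma~\ref{lem:conj}, and multiply over $0\leq j<\ell$. The product telescopes to $1$. So $N_n$ commutes with $\W_0,\W_1$. It also commutes with every $\tG_m$.
\end{proof}

\begin{lemma}\label{lem:Theta}
There is an automorphism $\Theta$ of $\A^1$ such that $\Theta x_k=-x_{k+1}$ and $\Theta y_{k+1}=-y_k$ for $k\geq-1$.
\end{lemma}
\begin{proof}
Over $\K$ put $\Theta=T_0\sigma$. By Proposition~\ref{prop:known}(iv) and \eqref{eq:Delta}, this map fixes each $\tG_n$ and sends $\W_1\mapsto\W_0$, $\W_0\mapsto\W_1-\Delta\W_0$. Its inverse sends $\W_0\mapsto\W_1$, $\W_1\mapsto\W_0+\Delta\W_1$. Both maps preserve $\A^1_\Lambda$, so they specialize to $\F$. The formulas follow by induction, because $\Theta$ commutes with $\Delta$.
\end{proof}

\begin{lemma}\label{lem:C}
For $k\in\N$ the elements $C(x_k)$, $C(y_k)$ are central in $\A^\ep$.
\end{lemma}
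\begin{proof}
The case $\ep=0$ follows from the case $\ep=1$ by taking top parts, so let $\ep=1$. The polynomial $C$ is even or odd. In view of $\Theta$ and $\sigma$, it suffices to treat $C(\W_0)$. Let $L,R$ denote left and right multiplication by $\W_0$, and put $H=\tG(t)-\G(t)$. From \eqref{eq:r1}, \eqref{eq:r2}, \eqref{eq:r4} we get
\begin{gather*}
(L-R)\W^+(t)=(1-p^{-1})t^{-1}H,\qquad\quad(pL-R)H=(p+1)(L-R)\tG(t),\\
(pR-L)(L-R)\tG(t)=(p-1)(p-p^{-1})H.
\end{gather*}
If $\ell=2$, these show that $L^2-R^2=C(L)-C(R)$ kills $\W^+(t)$ and $\tG(t)$. If $\ell\geq3$, they show that both series are killed by
\[
(L-R)\bigl(L^2-(p+p^{-1})LR+R^2+(p-p^{-1})^2\bigr).
\]
View this as a monic polynomial in $L$, and put $R=\theta+\theta^{-1}$ with $\theta$ an indeterminate. Its roots are $p^j\theta+p^{-j}\theta^{-1}$ for $j=0,1,-1$. They are distinct, and each is a root of $C(L)-C(R)$. So the cubic divides $C(L)-C(R)$. In both cases $C(\W_0)$ commutes with $\W_0$, $\W_1$ and every $\tG_n$.
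\end{proof}

\begin{theorem}\label{thm:center}
For finite $\ell$, the elements
\begin{align}\label{eq:central}
Z_n,\quad N_n\quad(n\geq1),\qquad\qquad C(x_k),\quad C(y_k)\quad(k\geq0)
\end{align}
are algebraically independent and generate the center of $\A^\ep$.
\end{theorem}
\begin{proof}
These elements are central by Theorem~\ref{thm:pbw} and Lemmas~\ref{lem:N}, \ref{lem:C}. First let $\ep=0$. The $\psi_n$ and $\tG_n$ commute, and they are algebraically independent by Proposition~\ref{prop:basis}. We have
\begin{align}\label{eq:lead}
Z_n=p^n\psi_n+(1+p^n)\tG_n+\cdots,\qquad\qquad N_n=\ell\,\tG_{n\ell}+\cdots,
\end{align}
where the dots stand for polynomials in those $\psi_m,\tG_m$ that have smaller degree. So the $Z_n,N_n$ are algebraically independent. Since each $y_k^\ell$ is central, Proposition~\ref{prop:basis} now shows that all the elements \eqref{eq:central} are algebraically independent. The algebra that they generate has Hilbert series
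\begin{align}\label{eq:hilb}
\prod_{n\geq1}\frac1{(1-t^{2n})(1-t^{2n\ell})(1-t^{(2n-1)\ell})^2}
=\prod_{n\geq1}\frac{1+t^{n\ell}}{(1-t^{2n})(1-t^{n\ell})}.
\end{align}
Here we used Euler's identity $\prod(1+t^n)=\prod(1-t^{2n-1})^{-1}$.

We next bound the center from above. Filter $\A^0$ by the spans of the words of spread at least $m$, for $m\in\N$. By Lemma~\ref{lem:approx} and Theorem~\ref{thm:pbw}, the associated graded algebra is the skew polynomial ring whose relations are those of Lemma~\ref{lem:approx}, with $\approx$ replaced by equality. The leading term of a central element is central in this ring, and the center of this ring is spanned by monomials.

Given a monomial, let $\nu_n$ be the sum of the signs of its factors of degree $n$. The monomial commutes with $\G_k$ if and only if $\ell$ divides $\nu_1+\nu_3+\cdots+\nu_{2k-1}$. It commutes with $\W_{-k}$ if and only if $\ell$ divides $\nu_{2k+2}+\nu_{2k+4}+\cdots$. So for a central monomial, $\ell$ divides every $\nu_n$. There are two generators of degree $n$, with opposite signs, and
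\[
\sum_{\substack{i,j\in\N\\ \ell\,\mid\,i-j}}t^{n(i+j)}=\frac{1+t^{n\ell}}{(1-t^{2n})(1-t^{n\ell})}.
\]
Thus the Hilbert series of the center is bounded coefficientwise by \eqref{eq:hilb}. This proves the theorem for $\ep=0$.

For $\ep=1$, the top parts of the elements \eqref{eq:central} are the corresponding elements of $\A^0$. This gives the algebraic independence. The top part of any central element is central in $\A^0$, so generation follows by induction on the degree.
\end{proof}

\section{The kernel of $O^\ep\to\A^\ep$}

In this section we find generators for the ideal $I^\ep$. We begin with the easy case.

\begin{proposition}\label{prop:two}
For $\ell=2$ the ideal $I^\ep$ is generated by $[A^2,B]$ and $[A,B^2]$.
\end{proposition}
\begin{proof}
These elements lie in $I^\ep$ by Lemma~\ref{lem:C}. Modulo them $AB+BA$ is central, so the products $A^i(AB+BA)^jB^k$ span the quotient. Their images in $\A^\ep$ are nonzero multiples of distinct normal monomials.
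\end{proof}

\noindent For the rest of this section assume $\ell\geq3$; we allow $\ell=\infty$.

\begin{definition}
For $n\geq2$ and $k\geq0$ define the following elements of $\T$:
\[
c_n=[\psi_1,\psi_{n-1}],\qquad\qquad d_k=x_kx_{k+1}-px_{k+1}x_k+\ep(p-1)\psi_1 .
\]
\end{definition}

\noindent Expanding $d_0$, one finds that it is the left side of \eqref{eq:DG} multiplied by $-p(p-1)^{-1}(p-p^{-1})^{-1}$. So $O^\ep$ is the quotient of $\T$ by $d_0$ and $d_0^\dagger$.

\begin{theorem}\label{thm:kernel}
For $\ell\geq3$ the ideal $I^\ep$ is generated by the following elements:
\begin{enumerate}
\item[\rm(i)] $d_0$ and $d_0^\dagger$;
\item[\rm(ii)] $c_n$, for every positive integer $n$ divisible by $\ell$;
\item[\rm(iii)] when $\ell=4$, also $d_k$ and $d_k^\dagger$ for every $k\geq1$.
\end{enumerate}
If one of these elements has degree $m$, then it does not lie in $I^\ep(m)$. In particular, for $3\leq\ell<\infty$ the algebra $\langle\W_0,\W_1\rangle$ is not finitely presented.
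\end{theorem}

\noindent The proof uses three lemmas. In the first two we take $\ep=0$. Let $\T_+$ be the ideal generated by $A,B$, and put $J=\T_+I^0+I^0\T_+$. In degree $m$ the ideals $J$ and $I^0(m)$ coincide. So a set of homogeneous elements of $I^0$ generates $I^0$ if and only if it spans $I^0/J$. Both $I^0$ and $J$ are stable under $\dagger$. They are also homogeneous for the {\it bidegree}, which counts $A$ and $B$ separately.

A direct expansion, using $(p-t)g(t)=p-p^2t$, gives the following identity in $\T$ for $\ep=0$ and $m=i+j+2$:
\begin{align}\label{eq:yd}
\begin{split}
y_jd_i-p^2d_iy_j={}&(p-1)\bigl(Q_{m-1,i+1}-pQ_{m,i}\bigr)\\
&+P_{i,j}x_{i+1}+px_iP_{i+1,j}-pP_{i+1,j}x_i-p^2x_{i+1}P_{i,j}.
\end{split}
\end{align}
We will also use the scalars $\gamma_m=p^{-m}-p^m$. Since $\sum\gamma_mt^m=tg'(t)/g(t)$, we have
\begin{align}\label{eq:gamma}
\sum_{k=0}^{m-1}g_k\gamma_{m-k}=mg_m\qquad\qquad(m\geq1).
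\end{align}

\begin{lemma}\label{lem:upper}
For $\ep=0$, the elements listed in Theorem~\ref{thm:kernel} span $I^0/J$.
\end{lemma}
\begin{proof}
The listed elements are relators; note that $d_k=X((\lambda\mu)^k)$. Modulo the relators, $\T$ is spanned by the normal monomials, and these are independent in $\A^0$. So the relators generate $I^0$, and they span $I^0/J$. Because of $\dagger$ we need only consider the bidegrees $(a,a')$ with $a\geq a'$. Write $\equiv$ for congruence modulo $J$. By \eqref{eq:Delta} we have $\Delta u\equiv0$ for all $u\in I^0$.
\medskip

\noindent{\it The relators $X(f)$.} By \eqref{eq:DX}, $X(f)\equiv0$ if $\lambda+\mu$ divides $f$. So $X(f)$ is congruent to a linear combination of the $d_k$. Let $h_a$ be the coefficient of $t^a$ in $g(t\lambda)g(t\mu)$. Moving $\psi_m$ to the right by means of the relators $Q$ changes
\begin{align}\label{eq:psiX}
\psi_mX(f)\qquad\text{into}\qquad\sum_{a=0}^mX(h_af)\psi_{m-a}.
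\end{align}
Each relator used here is multiplied by some $x_i$, so the two expressions are congruent. Hence $X(h_mf)\equiv0$ for $m\geq1$. Modulo $\lambda+\mu$ we have $h_2=(p^2-p^{-2})\lambda\mu$. If $\ell\neq4$, it follows that $d_k\equiv0$ for all $k\geq1$.
\medskip

\noindent{\it The relators $Q_{m,i}$.} We have $Q_{1,i}=0$ by \eqref{eq:Delta}. By \eqref{eq:DQ} we have $Q_{m,i}\equiv0$ for $i\geq1$. Then \eqref{eq:yd} with $i=0$ gives $Q_{m,0}\equiv0$ for $m\geq2$.
\medskip

\noindent{\it The relators of bidegree $(n,n)$.} We have $P_{0,j}=0$, so we may assume $n\geq2$. Put $b=\Delta\psi_{n-1}=c_n/\gamma_1$. By \eqref{eq:DP},
\begin{align}\label{eq:Pb}
P_{i,n-1-i}\equiv(p-1)\,i\,b\qquad\qquad(0\leq i\leq n-1).
\end{align}
Let $m\geq1$ and $m+i+j+1=n$. We straighten $y_j\psi_mx_i$ in two ways, starting with $\psi_mx_i$ or with $y_j\psi_m$. Modulo $J$ the results are, respectively,
\begin{align}
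&\Sigma+(p-1)\sum_{k=0}^mg_k\psi_{n-m+k}\psi_{m-k}+(p-1)(i+m)g_mb,\label{eq:way1}\\
&\Sigma+(p-1)\sum_{k=0}^mg_k\psi_{m-k}\psi_{n-m+k}+(p-1)\,i\,g_mb,\label{eq:way2}
\end{align}
where $\Sigma=p\sum_{k+k'\leq m}g_kg_{k'}x_{i+k}\psi_{m-k-k'}y_{j+k'}$. The last terms come from $g_mP_{i+m,j}$ and $g_mP_{i,j+m}$, by \eqref{eq:Pb}. Comparing the two results,
\[
\sum_{k=0}^{m-1}g_k[\psi_{m-k},\psi_{n-m+k}]\equiv mg_mb .
\]
By \eqref{eq:gamma} and induction on $m$,
\begin{align}\label{eq:psib}
[\psi_m,\psi_{n-m}]\equiv\gamma_mb\qquad\qquad(1\leq m\leq n-1).
\end{align}
So in bidegree $(n,n)$ the space $I^0/J$ is spanned by $b$. Since the commutator is antisymmetric, $(\gamma_m+\gamma_{n-m})b\equiv0$. We have
\begin{align}\label{eq:anti}
\gamma_m+\gamma_{n-m}=(1-p^n)\,p^{-m}\,(1+p^{2m-n}).
\end{align}
If $n=2$ then $b=0$. If $n\geq3$ we may take $m=1$ and $m=2$. The last factor in \eqref{eq:anti} cannot vanish for both, since $p^2\neq1$. So $b\equiv0$ unless $p^n=1$.
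\end{proof}

\begin{lemma}\label{lem:lower}
For $\ep=0$, none of the elements listed in Theorem~\ref{thm:kernel} lies in $J$.
\end{lemma}

\noindent We prove this lemma in the Appendix. The third lemma transfers information from $\ep=0$ to $\ep=1$. For $u\in\T$ of bidegree $(a,a')$ put $e(u)=a-a'$.

\begin{lemma}\label{lem:Phi}
For every $m$, the top part of each element of $I^1(m)$ lies in $I^0(m)$.
\end{lemma}
\begin{proof}
For letters $a,a'\in\{A,B\}$ define linear maps $\partial_a,\partial'_a$ on $\T$ by $\partial_aa'=\partial'_aa'=\delta_{a,a'}$ and
\[
\partial_a(uw)=(\partial_au)w+p^{e(a)e(u)}u\,\partial_aw,\qquad
\partial'_a(uw)=u\,\partial'_aw+p^{e(a)e(w)}(\partial'_au)w .
\]
Put ${\sf L}_au=au+(1-p)\partial_au$ and ${\sf R}_au=ua+(1-p)\partial'_au$. The maps $\partial_a$ and $\partial'_{a'}$ commute, as one sees on words. The above product rules then show that ${\sf L}_a$ and ${\sf R}_{a'}$ commute. Define a linear map $\Phi:\T\to\T$ by $\Phi(a_1\cdots a_n)={\sf L}_{a_1}\cdots{\sf L}_{a_n}1$. It preserves top parts. Since ${\sf L}_a1={\sf R}_a1$, we have
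\begin{align}\label{eq:Phi}
\Phi(au)={\sf L}_a\Phi(u),\qquad\qquad\Phi(ua)={\sf R}_a\Phi(u).
\end{align}
Let $S$ be the left side of \eqref{eq:DG} for $\ep=0$. By direct calculation, $\partial_aS=\partial'_aS=0$ and
\[
\Phi(S)=S-(p-p^{-1})^2[A,B],\qquad\qquad\Phi([A,B])=[A,B].
\]
The same holds with $A,B$ exchanged. So $\Phi$ sends the defining relations of $O^1$ to those of $O^0$.

By Proposition~\ref{prop:known}(ii) and \eqref{eq:Phi}, over $\K$ the ideal $I^0$ is stable under all $\partial_a,\partial'_a$, and $\Phi(I^1)\subseteq I^0$. By Proposition~\ref{prop:flat} both statements hold over $\F$. By the product rules, $I^0(m)$ is stable under all ${\sf L}_a,{\sf R}_a$. So $\Phi(I^1(m))\subseteq I^0(m)$ by \eqref{eq:Phi}. The lemma follows, because $I^0(m)$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For $\ep=0$ use Lemmas~\ref{lem:upper} and~\ref{lem:lower}. Let $\ep=1$. We have $d_0\in I^1$ by Propositions~\ref{prop:known}(ii) and~\ref{prop:flat}, and $c_n\in I^1$ by Note~\ref{note:BK}. For $\ell=4$ we use Lemma~\ref{lem:Theta}. The equation $d_0=0$ says that $\Theta$ fixes $\psi_1$, so $d_k=\Theta^kd_0=0$ in $\A^1$. Applying $\dagger$, we see that all the listed elements lie in $I^1$.

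Their top parts generate $I^0$, and the top part of every element of $I^1$ lies in $I^0$. By induction on the degree, the listed elements generate $I^1$. The assertion about $I^1(m)$ follows from Lemma~\ref{lem:Phi}. For finite $\ell$ it implies that $I^\ep\neq I^\ep(m)$ for all $m$, so $I^\ep$ is not finitely generated. This gives the last assertion, since being finitely presented does not depend on the choice of a finite generating set.
\end{proof}

\begin{corollary}\label{cor:inj}
For $\ell\geq2$, the homomorphism $O^\ep\to\A^\ep$ with $A\mapsto\W_0$, $B\mapsto\W_1$ is injective if and only if $\ell=\infty$.
\end{corollary}
\begin{proof}
This follows from Proposition~\ref{prop:two} and Theorem~\ref{thm:kernel}.
\end{proof}

\begin{example}\label{ex:three}
Let $\ell=3$. The $q$-Serre relations say that $A^3$ and $B^3$ are central. In bidegree $(3,3)$ there are $20$ words, and the relations have $6$ multiples. These multiples are linearly dependent, because $[A^3,B^3]=0$ follows from each relation separately. This component of $U^+_q$ has dimension $15$, and its image in $\mathcal U^+_q$ has dimension $14$. The kernel is spanned by $[\psi_1,\psi_2]$.
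\end{example}

\section{The tensor product factorization}

In this section we determine when $\A^\ep$ splits off a polynomial algebra.

\begin{theorem}\label{thm:odd}
Assume that $\ell$ is odd or infinite. There is an algebra isomorphism
\[
\langle\W_0,\W_1\rangle\otimes\F[z_1,z_2,\ldots]\to\A^\ep
\]
that sends $w\otimes1\mapsto w$, and sends $1\otimes z_n$ to $N_{n/\ell}$ if $\ell$ divides $n$ and to $Z_n$ otherwise.
\end{theorem}
\begin{proof}
The homomorphism exists because the $Z_n$ and $N_n$ are central. Let $\ep=0$. If $\ell$ does not divide $n$, then $p^{2n}\neq1$, so $1+p^n\neq0$. By \eqref{eq:Zpsi} and \eqref{eq:lead}, the image of $1\otimes z_n$ is a nonzero multiple of $\tG_n$ plus a polynomial in $\psi_1,\ldots,\psi_n$ and $\tG_1,\ldots,\tG_{n-1}$. By induction the image of the homomorphism contains every $\tG_n$, so the homomorphism is surjective. Give $z_n$ degree $2n$. By Corollary~\ref{cor:vs} the two sides have the same dimension in each degree, so the homomorphism is bijective.

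Let $\ep=1$. By Proposition~\ref{prop:flat}, the left side has a basis consisting of the tensor products of a normal monomial with a monomial in the $z_n$. The top parts of their images form a basis for $\A^0$, by the case $\ep=0$. So their images form a basis for $\A^1$.
\end{proof}

\begin{proposition}\label{prop:no}
Assume that $\ell$ is finite and $\A^\ep\cong\mathcal B\otimes\mathcal C$, where the algebra $\mathcal C$ is commutative. Then $\mathcal B$ is not finitely presented. If $\ell$ is even, then $\mathcal B$ is not finitely generated.
\end{proposition}
\begin{proof}
Let $\ell$ be even. Consider the algebra with basis $1,\zeta_1,\zeta_2,\ldots$ in which $\zeta_m\zeta_n=0$ for all $m,n$. By Definition~\ref{def:A} there is a homomorphism from $\A^\ep$ onto this algebra that kills $\W^\pm(t)$ and sends both $\G(\tau(t))$ and $\tG(\tau(t))$ to $1+\sum\zeta_nt^n$. It sends
\[
x_k\mapsto0,\qquad y_k\mapsto0,\qquad Z_n\mapsto(1+p^n)\zeta_n,\qquad N_n\mapsto\ell\zeta_{n\ell}.
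\]
By Theorem~\ref{thm:center}, the image of the center lies in the span of $1$ and those $\zeta_n$ for which $p^n\neq-1$. This span has infinite codimension, and adjoining one more generator raises the dimension of a subalgebra by at most $1$. So $\A^\ep$ is not generated by its center and finitely many other elements. Hence $\mathcal B$ is not finitely generated.

Let $\ell$ be odd, and suppose that $\mathcal B$ is finitely presented. Choose a finitely generated subalgebra $\mathcal C'\subseteq\mathcal C$ such that $\mathcal E=\mathcal B\otimes\mathcal C'$ contains $\W_0,\W_1$. By the Hilbert basis theorem, $\mathcal E$ is finitely presented. By Theorem~\ref{thm:odd} there is a homomorphism $\rho:\mathcal E\to\langle\W_0,\W_1\rangle$ that is the identity on $\langle\W_0,\W_1\rangle$. Its kernel is generated by the elements $u-\rho(u)$, where $u$ runs over a finite generating set for $\mathcal E$. So $\langle\W_0,\W_1\rangle$ is finitely presented, contrary to Theorem~\ref{thm:kernel}.
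\end{proof}

\begin{theorem}\label{thm:main}
Over any field, and for any nonzero $q$ with $q^2\neq1$, the following hold.
\begin{enumerate}
\item[\rm(i)] The algebras $\A^\ep$ and $\langle\W_0,\W_1\rangle\otimes\F[z_1,z_2,\ldots]$ are isomorphic if and only if $\ell$ is odd or infinite.
\item[\rm(ii)] The algebras $\A^\ep$ and $O^\ep\otimes\F[z_1,z_2,\ldots]$ are isomorphic if and only if $q$ is not a root of unity.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Theorem~\ref{thm:odd} and Corollary~\ref{cor:inj} for existence, and Proposition~\ref{prop:no} for nonexistence.
\end{proof}

\begin{note}\label{note:one}
The definitions of $U^+_q$ and $\mathcal U^+_q$ make sense for $q^2=1$, and there is no isomorphism \eqref{eq:known} in that case either. Indeed, $\mathcal U^+_q$ then maps onto $\T$, with $\G_1\mapsto A$, $\tG_1\mapsto B$ and all other alternating generators sent to $0$. The center of $\T$ is $\F$, so \eqref{eq:known} would give two generators of $\T$ that satisfy the $q$-Serre relations. But any two generators of $\T$ have linearly independent linear terms. Subtracting their constant terms and examining terms of lowest degree, we see that they satisfy no nontrivial relation. So for $\mathcal U^+_q$, Theorem~\ref{thm:main}(ii) holds for every nonzero $q$.
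\end{note}

\section{A PBW basis for $O^\ep$}

By Theorem~\ref{thm:kernel}, the normal monomials do not span $O^\ep$ when $3\leq\ell<\infty$. We now supply the missing basis vectors for $\ell\geq5$.

\begin{lemma}\label{lem:regular}
Assume $\ep=0$ and $5\leq\ell<\infty$, and let $n$ be a positive multiple of $\ell$. Then $c_n$ is central in $E_n=\T/I^0(2n)$. If $\F$ has characteristic $0$, then $c_n$ is not a zero divisor in $E_n$.
\end{lemma}
\begin{proof}
In $E_n$ every relator of degree less than $2n$ vanishes. These include $d_1$, $P_{1,n-4}$, $P_{2,n-4}$, $Q_{n-2,1}$, $Q_{n-1,0}$, and $[\psi_1,\psi_m]$ for $m\leq n-2$. So \eqref{eq:DQ} gives
\[
Q_{n-2,2}=0,\qquad\qquad Q_{n-1,1}=-[\Delta\psi_{n-1},x_0].
\]
On the other hand, \eqref{eq:yd} with $i=1$ and $j=n-4$ gives $Q_{n-2,2}=pQ_{n-1,1}$. Therefore $c_n$ commutes with $A$. By Theorem~\ref{thm:kernel}, the image of $I^0$ in the degree $2n$ component of $E_n$ is the line spanned by $c_n$. This line is stable under $\dagger$, so $c_n$ commutes with $B$ as well.

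Give $\T\otimes\T$ the twisted product $(u\otimes u')(w\otimes w')=p^{e(u')e(w)}uw\otimes u'w'$. Let $r:\T\to\T\otimes\T$ be the homomorphism with $r(a)=a\otimes1+1\otimes a$ for $a=A,B$. Over $\K$ the $q$-Serre ideal $I^0$ satisfies $r(I^0)\subseteq I^0\otimes\T+\T\otimes I^0$; see \cite[Section~1.2 and Theorem~33.1.3]{lusztig}. By Proposition~\ref{prop:flat} the same holds over $\F$. Considering degrees, we see that $r$ induces a homomorphism $E_n\to E_n\otimes E_n$, and that it sends $c_n\mapsto c_n\otimes1+1\otimes c_n$.

Choose a linear functional $\phi$ on $E_n$ that is supported in degree $2n$ and has $\phi(c_n)=1$. Put $D=(\phi\otimes{\rm id})r$. Since $e(c_n)=0$, we have $D(c_nu)=u+c_nDu$. By induction,
\[
D^j(c_nu)=jD^{j-1}u+c_nD^ju\qquad\qquad(j\geq1).
\]
Suppose that $c_nu=0$ with $u\neq0$. The map $D$ lowers the degree, so there is a least $j\geq1$ with $D^ju=0$. Then $jD^{j-1}u=0$, which is impossible in characteristic $0$.
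\end{proof}

\begin{theorem}\label{thm:pbwO}
Assume $5\leq\ell<\infty$. Over any field, the elements
\[
c_\ell<c_{2\ell}<c_{3\ell}<\cdots\quad<\quad\cdots<x_1<x_0<\psi_1<\psi_2<\cdots<y_0<y_1<\cdots
\]
give a PBW basis for $O^\ep$.
\end{theorem}
\begin{proof}
Let $\ep=0$. By Theorem~\ref{thm:kernel} we have $E_\ell=O^0$ and $E_{n+\ell}=E_n/(c_n)$. In degrees less than $2n$ the normal monomials form a basis for $E_n$. Suppose that homogeneous elements $u$ of $E_n$ map to a spanning set for $E_{n+\ell}$. By Lemma~\ref{lem:regular} the products $c_n^ju$ span $E_n$. In characteristic $0$ the same holds with ``basis'' in place of ``spanning set''. Fix a bound on the degree and use downward induction on $n$. We find that the ordered monomials span $O^0$, and form a basis in characteristic $0$.

For a general field $\F$, let $\omega$ be a complex primitive $\ell$th root of unity. There is a ring homomorphism $\mathbb Z[\omega]\to\F$ with $\omega\mapsto p$. In each degree the $q$-Serre ideal is the row space of a matrix defined over $\mathbb Z[\omega]$, and the rank of this matrix cannot increase on passing from $\mathbb C$ to $\F$. So the dimension of each component of $O^0$ over $\F$ is at least its dimension over $\mathbb C$. Hence the spanning set is a basis.

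The defining ideal of $O^1$ is contained in $I^1(5)$, and $I^0(5)$ is the defining ideal of $O^0$. By Lemma~\ref{lem:Phi} we get ${\rm gr}\,O^1=O^0$. The case $\ep=1$ follows by taking top parts.
\end{proof}

\section{Directions for future research}

Our results about $\A^\ep$ and $\langle\W_0,\W_1\rangle$ cover all $\ell\geq2$, whereas Theorem~\ref{thm:pbwO} requires $\ell\geq5$. This bound cannot be lowered. For $\ell=4$ the proposed basis contains only normal monomials in bidegree $(5,3)$, and these do not span the nonzero element $d_1$ of $U^+_q$. For $\ell=3$ the algebra $U^+_q$ maps onto $\T/(A^3,B^3)$, so it has exponential growth, unlike the proposed basis.

\begin{problem}
Find a basis for $U^+_q$ when $\ell=4$.
\end{problem}

\begin{problem}
Determine the characters of the center in Theorem~\ref{thm:center} that come from finite-dimensional irreducible modules.
\end{problem}

\begin{problem}
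Find the analog of Theorem~\ref{thm:kernel} for the other affine types.
\end{problem}

\section{Appendix: The relations are not redundant}

Here we prove Lemma~\ref{lem:lower}. We take $\ep=0$ and $\ell\geq3$. By Lemma~\ref{lem:upper} the ideal $I^0$ vanishes in degrees less than $4$, so $d_0$ and $d_0^\dagger$ are not in $J$. In view of $\dagger$, it remains to treat an element $\xi$ of one of the following kinds:
\begin{enumerate}
\item[(a)] $\xi=c_n$, where $\ell$ divides $n$;
\item[(b)] $\xi=d_k$, where $\ell=4$ and $k\geq1$.
\end{enumerate}
Regard the root vectors as free letters, and adjoin a letter $b$ that has the same bidegree as $\xi$. Let $E$ be the algebra defined by the following reduction system. Every word of length two that contains $b$ reduces to $0$. The other reductions are the straightening rules, except that those with the bidegree of $\xi$ are changed to
\begin{align*}
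&\text{(a)}\qquad P_{i,n-1-i}=(p-1)\,i\,b,\qquad\quad
[\psi_m,\psi_{n-m}]=\gamma_mb\quad(n/2<m<n);\\
&\text{(b)}\qquad X(f_{i,j})=f_{i,j}(1,-1)\,b\qquad(i<j,\ \ i+j=2k+1).
\end{align*}
Place $b$ anywhere in the order on the letters. The reductions are homogeneous, and they are compatible with the order on words from Section~4. The irreducible words are $b$ and the normal monomials.

\begin{lemma}\label{lem:diamond}
The element $b$ is nonzero in $E$.
\end{lemma}
\begin{proof}
By the diamond lemma \cite[Theorem~1.2]{bergman}, the irreducible words form a basis for $E$ provided that every ambiguity is resolvable relative to the order. The ambiguities are words of length three. Reduce such a word completely in each of the two ways. The difference of the results maps to $0$ in $\A^0$ under $b\mapsto0$. The normal monomials are independent in $\A^0$, so the difference is a multiple of $b$. Thus we need only examine the ambiguities that have the bidegree of $b$.

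In case (a) these are the decreasing products of three $\psi$'s, and the words $y_j\psi_mx_i$ with $m+i+j+1=n$. The first kind are resolved by the unchanged commutation rules. For the second kind, the two reductions lead to \eqref{eq:way1} and \eqref{eq:way2}. Since $p^n=1$, we have $\gamma_{n-a}=-\gamma_a$, and $\gamma_a=0$ if $2a=n$. So $[\psi_a,\psi_{n-a}]$ reduces to $\gamma_ab$ for all $1\leq a\leq n-1$. By \eqref{eq:gamma}, the expressions \eqref{eq:way1} and \eqref{eq:way2} reduce to the same result.

In case (b) the ambiguities are the words $\psi_mx_ix_j$ with $i<j$ and $m+i+j=2k+1$. Start in either way, and then move the $\psi$'s to the right. By \eqref{eq:psiX} the two results differ by
\[
\sum_{a=0}^mX(h_af_{i,j})\psi_{m-a}.
\]
Each term with $a<m$ is a linear combination of unchanged rules, applied to words smaller than $\psi_mx_ix_j$. Since $p^2=-1$ we have $g(t)g(-t)=1$, and so $h_m(1,-1)=0$. Therefore the term with $a=m$ equals
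\[
X(h_mf_{i,j})-(h_mf_{i,j})(1,-1)\,b,
\]
which is a linear combination of the changed rules, again on smaller words. So the ambiguity is resolvable relative to the order.
\end{proof}

\noindent Consider the homomorphism $\T\to E$ with $A\mapsto x_0$ and $B\mapsto y_0$. The rules $P_{0,j}$, $Q_{1,i}$, $Q'_{1,j}$ are unchanged, so each root vector is sent to the letter of the same name. Hence each relator is sent into the ideal $\F b$. It follows that $I^0$ is sent into $\F b$, and $J$ is sent to $0$. The image of $\xi$ is $\gamma_1b$ in case (a), and $(-1)^kb$ in case (b). By Lemma~\ref{lem:diamond} this image is nonzero, so $\xi\notin J$. This proves Lemma~\ref{lem:lower}.

\begin{thebibliography}{99}

\bibitem{basFM} P.~Baseilhac. The alternating presentation of $U_q(\widehat{gl_2})$ from Freidel--Maillet algebras; {\tt arXiv:2011.01572}.

\bibitem{BG} P.~Baseilhac and A.~M.~Gainutdinov. FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters; {\tt arXiv:2611.12874}.

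\bibitem{BK05} P.~Baseilhac and K.~Koizumi. A new (in)finite dimensional algebra for quantum integrable models. {\em Nuclear Phys. B} 720 (2005) 325--347.

\bibitem{BK} P.~Baseilhac and S.~Kolb. Braid group action and root vectors for the $q$-Onsager algebra. {\em Transform. Groups} 25 (2020) 363--389; {\tt arXiv:1706.08747}.

\bibitem{BS} P.~Baseilhac and K.~Shigechi. A new current algebra and the reflection equation. {\em Lett. Math. Phys.} 92 (2010) 47--65.

\bibitem{BeckKac} J.~Beck and V.~G.~Kac. Finite-dimensional representations of quantum affine algebras at roots of unity. {\em J. Amer. Math. Soc.} 9 (1996) 391--423.

\bibitem{bergman} G.~M.~Bergman. The diamond lemma for ring theory. {\em Adv. Math.} 29 (1978) 178--218.

\bibitem{damiani} I.~Damiani. A basis of type Poincar\'e--Birkhoff--Witt for the quantum algebra of $\widehat{\mathfrak{sl}}_2$. {\em J. Algebra} 161 (1993) 291--310.

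\bibitem{DK} C.~De Concini and V.~G.~Kac. Representations of quantum groups at roots of $1$. In {\em Operator algebras, unitary representations, enveloping algebras, and invariant theory}, Progr. Math. 92, Birkh\"auser, 1990, 471--506.

\bibitem{EF} T.~J.~Evans and A.~Fialowski. Central extensions of restricted affine nilpotent Lie algebras $n_+(A_1^{(1)})(p)$. {\em J. Lie Theory} 33 (2023) 195--215.

\bibitem{huang} H.-W.~Huang. Center of the universal Askey--Wilson algebra at roots of unity; {\tt arXiv:1509.08719}.

\bibitem{KY} S.~Kolb and M.~Yakimov. Symmetric pairs for Nichols algebras of diagonal type via star products. {\em Adv. Math.} 365 (2020) 107042.

\bibitem{lusztig} G.~Lusztig. {\em Introduction to quantum groups}. Progr. Math. 110, Birkh\"auser, 1993.

\bibitem{SZ} J.~Song and W.~Zhang. Representations of quantum symmetric pairs at roots of unity; {\tt arXiv:2601.19670}.

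\bibitem{tarasov} V.~O.~Tarasov. Cyclic monodromy matrices for the $R$-matrix of the six-vertex model and the chiral Potts model with fixed spin boundary conditions. {\em Internat. J. Modern Phys. A} 7, Suppl. 1B (1992) 963--975.

\bibitem{pospart} P.~Terwilliger. The $q$-Onsager algebra and the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. {\em Linear Algebra Appl.} 521 (2017) 19--56.

\bibitem{lusztigaut} P.~Terwilliger. The Lusztig automorphism of the $q$-Onsager algebra. {\em J. Algebra} 506 (2018) 56--75; {\tt arXiv:1706.05546}.

\bibitem{altCE} P.~Terwilliger. The alternating central extension for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. {\em Nuclear Phys. B} 947 (2019) 114729; {\tt arXiv:1907.09872}.

\bibitem{compact} P.~Terwilliger. A compact presentation for the alternating central extension of the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$; {\tt arXiv:2011.02463}.

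\bibitem{altO} P.~Terwilliger. The alternating central extension of the $q$-Onsager algebra. {\em Comm. Math. Phys.} 387 (2021) 1771--1819; {\tt arXiv:2103.03028}.

\bibitem{OO} P.~Terwilliger. The $q$-Onsager algebra and its alternating central extension; {\tt arXiv:2106.14041}.

\bibitem{UU} P.~Terwilliger. The algebra $U^+_q$ and its alternating central extension $\mathcal U^+_q$; {\tt arXiv:2106.14884}.

\bibitem{zhu1} H.~Zhu. A new PBW basis for the alternating central extension of the $q$-Onsager algebra; {\tt arXiv:2607.02849}.

\bibitem{zhu2} H.~Zhu. PBW bases and centralisers for the $q$-Onsager algebra; {\tt arXiv:2607.10097}.

\end{thebibliography}
\end{document}
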